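\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\argmin}{argmin}

\title{Conformal Prediction for Missing Dyads:\\ The Sparsity Threshold and the Optimal Coverage Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction sets for the missing entries of a dyadic array. Entries are observed with probability $\rho_nw(\xi_i,\xi_j)$, where the graphon $w$ is unknown and the responses may depend on the latent positions $\xi_i$. Lunde, Yang, Levina and Zhu proved that weighted conformal prediction is asymptotically valid in this model if $w$ is bounded above and below and can be estimated at a rate that, for block models and Lipschitz graphons, requires $\rho_n\gg n^{-1/2}$. We show that $n\rho_n\to\infty$ suffices for every positive integrable graphon, and that without this condition no valid method gives sets of bounded length. We then find the minimax error of the realized coverage. It is of order $\log(n\rho_n)/(n\rho_n)$ for Lipschitz graphons, and $\log K/(n\rho_n)$ for $K\le\sqrt n$ blocks, with no regularity assumed of the responses. We also obtain coverage conditional on all latent variables, and a sharp form of the finite-sample theorem of Lunde et al.\ that does not need transitivity.
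\end{abstract}

\section{Introduction}
In dyadic regression one predicts the entries of an array $Y=(Y_{ij})$ that records relations among $n$ nodes. Usually only a small fraction of the entries is observed, as recorded by a binary mask $M$, and the latent traits that determine whether a pair is observed also affect its response. The observed entries are then unrepresentative of the missing ones, which are the entries one wants to predict.

Lunde, Yang, Levina and Zhu \cite{LYLZ} developed conformal prediction for this problem. Their Theorem 5.1 gives finite-sample validity for a test pair that belongs to the sample. For a missing pair, their Theorem 6.1 gives
\begin{equation}\label{eq-valid}
\liminf_{n\to\infty}P\bigl(Y_{kl}\in\widehat C_{kl}\mid M_{kl}=0\bigr)\ge1-\alpha
\end{equation}
when pairs are observed with probabilities $p_{ij}=\rho_nw(\xi_i,\xi_j)$. It assumes that $0<c<w<C$, that $n\rho_n/\sqrt{\log n}\to\infty$, and that an estimator of $P=(p_{ij})$ is available with $E\|\hat P-P\|_F^2=o(n^2\rho_n^3)$. As they note, the last condition forces $\rho_n\gg n^{-1/2}$, in the minimax sense, for block models and Lipschitz graphons. They give no rate for the coverage error, and they list unbounded graphons as an open direction.

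In this paper we determine when such a guarantee is possible and how accurate it can be. Write $d=n\rho_n$ for the order of the number of observed entries per node. Theorem \ref{thm-universal} shows that, if $d\to\infty$, a weighted conformal procedure computed by convex programming satisfies \eqref{eq-valid} for every integrable $w$ that is positive almost everywhere. For scores without ties, its coverage tends to exactly $1-\alpha$. Theorem \ref{thm-impossible} shows that the condition on $d$ cannot be weakened.

We then consider the realized coverage, which is the fraction of missing entries that are covered. Theorem \ref{thm-minimax} shows that its minimax distance from $1-\alpha$ is of order
\[
\frac{\log d}{d}\quad\text{for Lipschitz graphons},\qquad
1\wedge\frac{\log K}{d}\quad\text{for $K$ blocks, }2\le K\le\sqrt n .
\]
The Lipschitz result covers the whole range from slowly diverging degree to dense masks. The known bounds for plug-in weighting are linear in the error of the weights. The rates above are instead of the order of the \emph{squared} relative error of graphon estimation, even though the responses are arbitrary.

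Two further results complete the comparison with \cite{LYLZ}. Theorem \ref{thm-conditional} gives conditional validity at the same threshold, without the consistency assumptions of their Theorem 6.2. Theorem \ref{thm-orbit} extends their Theorem 5.1 to arbitrary groups and to test points outside the sample.

\section{Related Work}
\subsection{Conformal Prediction and Debiased Weighting}
Weighted conformal prediction is due to Tibshirani et al.\ \cite{TBCR}. Lei and Cand\`es \cite{LC} bound its undercoverage by the $L^1$ error of the weights. Gui, Barber and Ma \cite{GBM} prove a bound of the same kind for a fixed matrix with independently sampled entries. We use their notion of average coverage and, like them, split the observed entries at random. Wang and Goel \cite{WG} handle unbounded weights by clipping, and estimate the resulting bias from the mass that is lost. Our clipping level is also tied to total mass, and is chosen so that it needs no tuning.

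Our rate-optimal procedure has the augmented form of Robins, Rotnitzky and Zhao \cite{RRZ}, which Yang, Kuchibhotla and Tchetgen Tchetgen \cite{YKT} applied to prediction sets. The usual product bound for its bias requires a consistent outcome model. Wang and Shah \cite{WS} showed, for sparse logistic propensities and observed covariates, that one can instead choose the augmentation to cancel the bias in the directions in which the propensity estimate may err. We adapt their idea to nonlinear classes with an unobserved design, and to all thresholds at once. The analysis uses an offset empirical process, as in \cite{LRS}.

\subsection{Graphon Estimation and Detection}
Minimax rates for graphon estimation were found in \cite{GLZ,KTV}. For $K$ blocks, the squared error relative to $\rho_n^2$ is of order $\log K/d+K^2/(nd)$. Borgs et al.\ \cite{BCCG} estimate square-integrable graphons in $L^2$ and integrable graphons in cut norm when $d\to\infty$, by combinatorial optimization. We need entrywise convergence for integrable graphons. We obtain it from a convex program that uses the semidefinite relaxation of the cut norm, following Gu\'edon and Vershynin \cite{GV}. Our lower bounds use the second moment method, as in the study of undetectable block models \cite{MNS,BMNN}. We bound the second moment directly, by counting graphs according to their rank over $\mathbb F_2$, because the number of blocks must be allowed to grow.

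\section{Problem Setup}\label{sec-setup}
\subsection{Graphon Missingness}
\begin{assumption}[Dyadic Model]\label{as-model}
The node variables $U_i=(X_i,\zeta_i,\xi_i)$ are i.i.d., with $\xi_i\sim\mathrm{Uniform}[0,1]$. The variables $(\nu_{ij})_{i<j}$ are i.i.d.\ and independent of $U=(U_i)$. The responses are $Y_{ij}=Y_{ji}=g(U_i,U_j,\nu_{ij})$, with $g$ measurable and symmetric in its first two arguments. Given $U$ and $\nu$, the indicators $M_{ij}=M_{ji}$, $i<j$, are independent Bernoulli variables with means
\[
p_{ij}=\rho_nw(\xi_i,\xi_j)\wedge1 .
\]
Here $0<\rho_n\le1/2$, and $w$ is symmetric, positive almost everywhere and has integral $1$.
\end{assumption}
This is the model of \cite[Section 6]{LYLZ} without the bounds on $w$. One observes the covariates $X_i$, the mask, and the responses with $M_{ij}=1$. We write $\rho=\rho_n$ and $d=n\rho$.

Let $n$ be even, and split the nodes into halves $D_1$ and $D_2$. Let $\cE$ be the set of unordered pairs in $D_2$ and $m=|\cE|$, so that $m\rho\asymp nd$. We write $\av$ for the average over $e\in\cE$. The test pair $\{k,l\}$ is any fixed element of $\cE$.

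\begin{assumption}[Scores]\label{as-score}
For $e\in\cE$, the score is $S_e=s(Y_e,\hat Y_e)\in\mathbb R$. The predictions $\hat Y_e$ are computed from the covariates and the observed data on pairs outside $\cE$, and they are permuted accordingly when $D_2$ is relabeled.
\end{assumption}
The predictions may come from any model, and may use network statistics of the edges between $D_1$ and $D_2$. Let $\cF$ be generated by $U$, $\nu$ and the mask outside $\cE$. Given $\cF$, the $S_e$ and $p_e$ are fixed and the $M_e$, $e\in\cE$, are independent.

\subsection{Realized Coverage}
Let $O_e=1-M_e$ and $m_0=\sum_{e\in\cE}O_e$. The empirical distribution function of the missing scores is
\[
G(t)=\frac1{m_0}\sum_{e\in\cE}O_eZ_e(t),\qquad Z_e(t)=\ind(S_e\le t).
\]
Our procedures estimate $G$ by a right-continuous step function $\hat G$ that vanishes near $-\infty$, and return
\[
\widehat C_e=\{y:s(y,\hat Y_e)\le\hat t\,\},\qquad \hat t=\inf\{t:\hat G(t)\ge1-\alpha\},
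\]
with $\inf\emptyset=\infty$. The realized coverage is $G(\hat t)$. Put $\Delta=1\wedge\sup_t|\hat G(t)-G(t)|$. If $m_0=0$, set $G\equiv1$ and $\Delta=1$. The nodes of $D_2$ are put in random order before $\hat G$ is computed, so that tie-breaking preserves symmetry.

\begin{lemma}[From Uniform Error to Coverage]\label{lem-coverage}
Under Assumptions \ref{as-model} and \ref{as-score},
\[
G(\hat t)\ge1-\alpha-\Delta,\qquad P(Y_{kl}\in\widehat C_{kl}\mid M_{kl}=0)\ge1-\alpha-2E\Delta .
\]
If the scores are almost surely distinct, these two quantities are at most $1-\alpha+\Delta+1/(m_0\vee1)$ and $1-\alpha+2E\Delta+2/m$, respectively.
\end{lemma}

Each observed pair in $\cE$ is assigned by a fair coin to a pilot set or a calibration set. We denote their indicators by $A_e$ and $B_e$, so $A_e+B_e+O_e=1$. Define
\[
r(x)=\frac{2(1-x)}{x},\qquad \pi(x)=\frac{x}{2-x}.
\]
Given $\cF$ and $A_e=0$, the pair $e$ is a calibration pair with probability $\pi(p_e)$, and is missing with probability $\pi(p_e)r(p_e)$. Thus $r(p_e)$ is the ideal weight.

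\section{Conformal Prediction for Missing Elements}\label{sec-missing}
\subsection{Arbitrary Graphons}
For $x\in\mathbb R^\cE$, viewed as a symmetric matrix, let
\[
\|x\|_*=\frac1{2m}\max\sum_{i\ne j}x_{ij}\langle u_i,v_j\rangle ,
\]
where the maximum is over vectors of Euclidean norm at most $1$. This is the value of a semidefinite program. With $\hat\rho=2\av A_e$, define
\begin{equation}\label{eq-pilot}
\hat p=\argmin\Bigl\{\av\exp(-q_e/\hat\rho):\ q\in[0,2]^\cE,\ \|2A-q\|_*\le\hat\rho\,(n\hat\rho)^{-1/4}\Bigr\},
\end{equation}
and set $\hat p=0$ if $\hat\rho=0$. The program is feasible and strictly convex.

Let $\hat r_e=2(1-\hat p_e)_+/\hat p_e\in[0,\infty]$. We clip these weights at the level at which their total matches the number of missing entries:
\begin{equation}\label{eq-clipped}
\Lambda=\sup\Bigl\{x\ge0:\sum_eB_e(\hat r_e\wedge x)\le m_0\Bigr\},\qquad
\hat G(t)=\frac1{m_0}\sum_{e:B_e=1}(\hat r_e\wedge\Lambda)Z_e(t).
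\end{equation}
The procedure has no tuning parameter and does not use $\rho$.

\begin{theorem}[Validity for Every Graphon]\label{thm-universal}
Suppose that Assumptions \ref{as-model} and \ref{as-score} hold, $w$ is fixed and $n\rho_n\to\infty$. Then the estimator \eqref{eq-clipped} satisfies $E\Delta\to0$, uniformly over $g$ and the scores. Consequently, \eqref{eq-valid} holds. If the scores are almost surely distinct, then
\[
G(\hat t)\xrightarrow{P}1-\alpha\qquad\text{and}\qquad P(Y_{kl}\in\widehat C_{kl}\mid M_{kl}=0)\to1-\alpha .
\]
\end{theorem}

\begin{remark}
Some positivity condition is needed: on a set where $w=0$, the responses can be changed without changing the law of the observed data.
\end{remark}

\subsection{Bounded Degree}
The next result applies to all prediction sets, conformal or not, and allows randomization.

\begin{theorem}[Impossibility at Bounded Degree]\label{thm-impossible}
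Let $\alpha<1/2$ and $\sup_nn\rho_n<\infty$. Suppose that $\widehat C_{kl}$, computed from the observed data, satisfies \eqref{eq-valid} in every fixed model of Assumption \ref{as-model} in which $w$ is a strictly positive block graphon. Let $P_0$ be the model with $w\equiv1$, constant covariates and i.i.d.\ standard normal responses. Then, for every $L<\infty$,
\[
\liminf_{n\to\infty}P_0\bigl(\Leb(\widehat C_{kl})>L\mid M_{kl}=0\bigr)\ge1-2\alpha .
\]
\end{theorem}
The same statement holds along any subsequence on which $n\rho_n$ is bounded. In contrast, when $n\rho_n\to\infty$, the set of Theorem \ref{thm-universal} with score $|y|$ converges under $P_0$ to the usual normal interval. The graphons used in the proof are bounded above and below, so those bounds do not remove the obstruction unless their values are known.

\subsection{The Optimal Coverage Error}
Fix $0<c<1<C$ and suppose that $\rho\le1/(2C)$. Assume that the array $W=(w(\xi_i,\xi_j))_{\{i,j\}\in\cE}$ lies in a known compact set $\cW\subseteq[c,C]^\cE$, and that $\rho$ is known. Write $\|V\|^2=\av V_e^2$. Let $N(\eta)$ be the smallest size of an $\eta$-net of $\cW$ in the supremum norm, and let $h(\eta)=\log\{(m+1)N(\eta)\}$.

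The procedure has three steps. First, compute a least squares fit
\[
\hat W\in\argmin_{V\in\cW}\|2A/\rho-V\|^2,\qquad\text{and put }\hat r_e=r(\rho\hat W_e).
\]
Second, impute a score for every pair. For $V\in\cW$ and $\tilde S\in\mathbb R^\cE$, define
\begin{align*}
\Psi(V,t;\tilde S)&=\av\Bigl[\{\hat r_e-r(\rho V_e)\}\bigl\{A_eZ_e(t)-(1-A_e)\pi(\rho V_e)\ind(\tilde S_e\le t)\bigr\}\Bigr],\\
\mathcal J(\tilde S)&=\sup_{V\in\cW,\ t\in\mathbb R}\Bigl\{|\Psi(V,t;\tilde S)|-8c^{-2}\|V-\hat W\|^2\Bigr\}.
\end{align*}
The function $\mathcal J$ depends only on the pilot data and takes finitely many values. Let $\hat S$ minimize it, and put $\hat Z_e(t)=\ind(\hat S_e\le t)$. Third, set
\begin{equation}\label{eq-debiased}
\hat G(t)=\frac1{m_0}\sum_{e\in\cE}\Bigl[O_e\hat Z_e(t)+B_e\hat r_e\{Z_e(t)-\hat Z_e(t)\}\Bigr].
\end{equation}
The imputed scores need not be close to the true ones. They only have to reproduce the bias that the weights $\hat r$ would incur under each plausible $V$.

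\begin{theorem}[Finite-Sample Error of Debiased Calibration]\label{thm-debiased}
Suppose that Assumptions \ref{as-model} and \ref{as-score} hold and $W\in\cW$ almost surely. For $\eta>0$ and an integer $J\ge0$, let $\eta_j=2^{-j}\eta$ and
\[
\delta(\eta,J)=\eta^2+\frac{h(\eta)}{m\rho}+\sum_{j=1}^J\eta_j\sqrt{\frac{h(\eta_j)}{m\rho}}+\eta_J .
\]
Then the estimator \eqref{eq-debiased} satisfies $E\Delta\le C'\{\delta(\eta,J)+(m\rho)^{-1/2}\}$, where $C'$ depends only on $c$ and $C$.
\end{theorem}
By Lemma \ref{lem-coverage}, lowering $\alpha$ by twice this bound, when it is below $\alpha/2$, gives finite-sample validity for missing entries throughout the class.

We now consider two classes of graphons with values in $[c,C]$. The class $\mathcal B_K$ consists of the graphons that are constant on products of cells of a partition of $[0,1]$ into at most $K$ measurable sets. For $0<\beta\le1$ and a fixed $L_0>0$, the class $\mathcal H_\beta$ consists of the graphons with $|w(u,v)-w(u',v)|\le L_0|u-u'|^\beta$. For a class $\mathcal C$, define
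\[
\mathcal R_n(\mathcal C)=\inf_{\hat t}\ \sup\ E\bigl|G(\hat t)-(1-\alpha)\bigr| .
\]
The infimum is over all thresholds computed from the observed data and observed scores, with knowledge of $\rho$ and $\mathcal C$. The supremum is over all models satisfying Assumptions \ref{as-model} and \ref{as-score} with $w\in\mathcal C$ and almost surely distinct scores.

\begin{theorem}[Minimax Coverage Error]\label{thm-minimax}
Fix $\alpha\in(0,1)$, and suppose that $\rho_n\le1/(2C)$ and $d\to\infty$. The following hold for large $n$, with constants that depend only on $\alpha,c,C,\beta,L_0$.
\begin{enumerate}
\item[(a)] If $\rho_n\to0$ and $2\le K=K_n\le\sqrt n$, then $\mathcal R_n(\mathcal B_K)\asymp1\wedge(\log K)/d$.
\item[(b)] For $0<\beta\le1$,
\[
\frac{\log d}{d}\lesssim\mathcal R_n(\mathcal H_\beta)\lesssim\frac{\log d}{d}+(nd)^{-\beta/2}.
\]
In particular, $\mathcal R_n(\mathcal H_1)\asymp(\log d)/d$. The same rate holds for $\beta<1$ when $d\le n^{\beta/(2-\beta)}$.
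\end{enumerate}
The upper bounds are attained by \eqref{eq-debiased}.
\end{theorem}

\subsection{Conditional Validity}
Theorem 6.2 of \cite{LYLZ} gives coverage conditional on a limiting fitted value, assuming that a consistent estimator of the conditional law of the response is available. When $g$ is fixed, the program \eqref{eq-pilot} supplies such an estimator, even for conditioning on the latent variables.

Let $F_e(y)=P(Y_e\le y\mid U)$. Let $\hat p^{\,y}$ solve \eqref{eq-pilot} with $A_e$ replaced by $A_e\ind(Y_e\le y)$ and with $\hat\rho$ unchanged. Put $\hat F_e(y)=1\wedge(\hat p^{\,y}_e/\hat p_e)$, where $0/0=0$. Let $\mathcal G$ be generated by $U$, the observed data and the split.

\begin{theorem}[Validity Conditional on the Latent Variables]\label{thm-conditional}
Suppose that Assumption \ref{as-model} holds, with $g$, $w$ and the law of $U_1$ fixed, and that $n\rho_n\to\infty$. The following hold on the event $M_{kl}=0$.
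\begin{enumerate}
\item[(a)] Suppose that $Y_{kl}\in[0,1]$ and that $F_{kl}$ is almost surely continuous on $\mathbb R$. Let $\hat q(u)=\int_0^1\ind\{\hat F_{kl}(y)<u\}\,dy$ and $\widehat C_{kl}=[\hat q(\alpha/2),\hat q(1-\alpha/2)]$. Then $P(Y_{kl}\in\widehat C_{kl}\mid\mathcal G)=1-\alpha+o_P(1)$.
\item[(b)] Suppose that $Y_{kl}\in\{0,1\}$ and $\alpha<1/2$. Let $\widehat C_{kl}$ contain $0$ if $\hat F_{kl}(0)>\alpha$, and contain $1$ if $1-\hat F_{kl}(0)>\alpha$. Then $P(Y_{kl}\in\widehat C_{kl}\mid\mathcal G)\ge1-\alpha-o_P(1)$.
\end{enumerate}
\end{theorem}
Real responses reduce to (a) by a fixed increasing transformation. These are plug-in sets, and they involve no fitted regression model. Their coverage persists under any $\mathcal G$-measurable rule that selects the missing test pair with probability bounded away from zero.

\section{Beyond Transitivity}\label{sec-orbit}
Lemma \ref{lem-coverage} passes from an average over pairs to a fixed pair by symmetry. The same step gives a sharp form of \cite[Theorem 5.1]{LYLZ}. The argument is elementary: it combines the second proof of that theorem with the weighted rank inequality of Harrison \cite{Har}.

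Let $\mathcal N$ be a finite set. Let $(T_j,a_j)_{j\in\mathcal N}$ be real scores and nonnegative integrable weights whose joint law is invariant under a group $H$ of bijections of $\mathcal N$. Let $\cO$ be the orbit of $i$, and put $\Pi_j=\sum_ka_k\ind(T_k\ge T_j)/\sum_ka_k$, with $0/0=1$.

\begin{theorem}[Weighted Superuniformity for Arbitrary Groups]\label{thm-orbit}
Let $t\in[0,1]$, and assume that the conditioning events below have positive probability.
\begin{enumerate}
\item[(a)] $|\cO|\,E[a_i\ind(\Pi_i\le t)]\le E\min\{t\sum_{j\in\mathcal N}a_j,\ \sum_{j\in\cO}a_j\}$.
\item[(b)] If $a_j=\ind(j\in\cK)$ for a random set $\cK$, then
\[
P(\Pi_i\le t\mid i\in\cK)\le\frac{E\min\{\lfloor t|\cK|\rfloor,\,|\cK\cap\cO|\}}{E|\cK\cap\cO|}.
\]
For every invariant law of $\cK$, there are invariant scores that give equality for all $t$.
\item[(c)] Suppose that $H$ is transitive and that $(T_j,p_j)_j$ has an invariant law, with $p_j\in(0,1]$. Given these variables, let each $j$ enter $\cK$ independently with probability $p_j$. Let $a_j=\ind(j\in\cK)(1-p_j)/p_j$, and let $\Pi_i^+$ be $\Pi_i$ computed with $\cK\cup\{i\}$. Then $P(\Pi_i^+\le t\mid i\notin\cK)\le t$.
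\end{enumerate}
\end{theorem}
For transitive $H$, the bound in (b) is at most $t$, which is the result of \cite{LYLZ}. Part (c) is a fixed-index version of the known-weights guarantee in \cite{GBM}. It shows that the obstruction in Theorem \ref{thm-impossible} comes from not knowing the sampling probabilities.

\section{Discussion}
For missing entries under graphon missingness, informative asymptotically valid prediction is possible exactly when the degree diverges. For Lipschitz graphons and for moderately many blocks, the optimal coverage error is the square of the relative graphon estimation error.

Several questions remain. We have not determined the rate for $K>\sqrt n$, or for $\beta<1$ when $d$ is much larger than $n^{\beta/(2-\beta)}$. The lower bounds in Theorem \ref{thm-minimax} concern realized coverage for a given score, and the bias of the marginal coverage could be smaller. Finally, the procedure \eqref{eq-debiased} uses the class and $\rho$, and we do not know how to compute it in polynomial time.

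\appendix
\section{Appendix}
\subsection{Proofs for Section \ref{sec-setup}: Problem Setup and Section \ref{sec-orbit}: Beyond Transitivity}

\begin{proof}[Proof of Lemma \ref{lem-coverage}]
If $\hat t<\infty$, then $\hat G(\hat t)\ge1-\alpha$; otherwise $G(\hat t)=1$. In both cases $G(\hat t)\ge1-\alpha-\Delta$. For $t<\hat t$ we have $G(t)\le1-\alpha+\Delta$, and with distinct scores the jumps of $G$ have size $1/m_0$. This gives the bounds on $G(\hat t)$.

The array $(S_e,M_e,\hat t)_{e\in\cE}$ is invariant in law under relabeling of $D_2$. Hence
\[
P(S_{kl}\le\hat t\mid M_{kl}=0)=E[m_0G(\hat t)]/Em_0 .
\]
Since $m_0\le m$ and $Em_0\ge(1-\rho)m\ge m/2$, the other bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-orbit}]
Let $I=\{j:a_j>0,\ \Pi_j\le t\}$. If $I$ is nonempty, let $j^*$ be an element of $I$ with the smallest score. Then $\sum_{j\in I}a_j\le\Pi_{j^*}\sum_ka_k\le t\sum_ka_k$. By invariance, $|\cO|\,E[a_i\ind(\Pi_i\le t)]=E\sum_{j\in I\cap\cO}a_j$, which proves (a).

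In (b), $|I|$ is an integer and $|\cO|P(i\in\cK)=E|\cK\cap\cO|$, so the bound follows in the same way. For equality, take $T_j=\ind(j\in\cO)+\gamma_j$ with independent uniform variables $\gamma_j$. The elements of $\cK\cap\cO$ then occupy the top ranks, and $|I\cap\cO|=\min\{\lfloor t|\cK|\rfloor,|\cK\cap\cO|\}$.

In (c), $\Pi_i^+$ does not depend on whether $i\in\cK$. Conditioning on all other variables and using (a),
\[
P(\Pi_i^+\le t,\ i\notin\cK)=E[a_i\ind(\Pi_i\le t)]\le tEa_i=tP(i\notin\cK).\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec-missing}: Arbitrary Graphons and Conditional Validity}
We first record some standard bounds. Let $\varepsilon_e$ be independent centered variables with $|\varepsilon_e|\le1$. If $\theta>0$ and $\theta\|u\|_\infty\le1$, the inequality $\ee^x\le1+x+x^2$ for $|x|\le1$ gives
\begin{equation}\label{eq-mgf}
\log E\exp\Bigl(\theta\sum_e\varepsilon_eu_e\Bigr)\le\theta^2\sum_eu_e^2E\varepsilon_e^2 .
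\end{equation}
For a finite set $\mathcal U$ of vectors with $\|u\|_\infty\le v\le1/\theta$, Jensen's inequality then gives
\begin{equation}\label{eq-max}
E\max_{u\in\mathcal U}\sum_e\varepsilon_eu_e\le\frac{\log|\mathcal U|}\theta+\theta v^2\sum_eE\varepsilon_e^2 .
\end{equation}
Next, let the weights $\omega_e\ge0$ and the numbers $\tilde S_e$ be determined by $(\cF,A)$. Given $(\cF,A)$, the variables $B_e\omega_e-O_e$ are independent, with second moments at most $p_e\omega_e^2+1$ and with means
\begin{equation}\label{eq-mean}
b_e=(1-A_e)\pi(p_e)\{\omega_e-r(p_e)\}.
\end{equation}
Ordering the pairs by $\tilde S_e$ and applying Doob's $L^2$ inequality, we get
\begin{equation}\label{eq-doob}
E\sup_t\bigl|\av\,(B_e\omega_e-O_e-b_e)\ind(\tilde S_e\le t)\bigr|\le2\Bigl\{\frac{1+E\av p_e\omega_e^2}{m}\Bigr\}^{1/2}.
\end{equation}
We also use the law of large numbers for U-statistics with an integrable kernel. We write $w_e=w(\xi_i,\xi_j)$ for $e=\{i,j\}$.

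\begin{lemma}[Entrywise Consistency]\label{lem-pilot}
Let $f_e=f(U_i,U_j)$ for a fixed symmetric measurable $f$ with values in $[0,1]$. Given $U$, let $A_e'$ be independent Bernoulli variables with means $p_ef_e/2$. Let $\hat p'$ solve \eqref{eq-pilot} with $A'$ in place of $A$ and with the same $\hat\rho$. If $d\to\infty$, then for every $\tau>0$,
\[
\av\ind(|\hat p_e'-p_ef_e|>\tau\rho)\xrightarrow{P}0 .
\]
\end{lemma}
\begin{proof}
Put $W'_e=p_ef_e/\rho$, $\hat W'=\hat p'/\rho$ and $\kappa=\frac12E(w_e\wedge1)>0$. The conditional mean of $\hat\rho/\rho$ given $U$ lies between $\av(w_e\wedge1)$ and $\av w_e$. Its conditional variance has expectation at most $2/(m\rho)$. Thus $\hat\rho/\rho\in[\kappa,2]$ with probability tending to one.

Grothendieck's inequality states that the maximum defining $\|\cdot\|_*$ is at most twice the maximum over scalars $u_i,v_j\in\{\pm1\}$; see \cite{GV}. There are $2^n$ such choices. Apply \eqref{eq-max} given $U$, with $\varepsilon_e=A_e'-p_ef_e/2$, $v=4$ and $\theta=d^{-1/2}$. This gives $E\|2A'-\rho W'\|_*\lesssim\rho d^{-1/2}$. Therefore, with probability tending to one, $\rho W'$ is feasible and
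\[
\|\hat W'-W'\|_*\le4(\kappa d)^{-1/4}.
\]
We work on these events.

Fix $\iota>0$. Choose a partition of the state space of $U_1$ into $R<\infty$ cells, and symmetric functions $\bar w\ge0$ and $\bar f\in[0,1]$ that are constant on products of cells, such that $E|w_e-\bar w_e|+E[w_e|f_e-\bar f_e|]\le\iota$. Then $V_e=(\bar w_e\wedge\rho^{-1})\bar f_e$ satisfies $\av|W_e'-V_e|\le\iota+o_P(1)$.

Let $\varphi(x)=\exp(-x\rho/\hat\rho)$ and $D(x,y)=\varphi(x)-\varphi(y)-\varphi'(y)(x-y)\ge0$. On $[0,\infty)$ we have $|\varphi'|\le1/\kappa$. By optimality, $\av\varphi(\hat W_e')\le\av\varphi(W_e')$. Since $\varphi'(V_e)$ is constant on each of $R^2$ rectangles,
\[
\av D(\hat W_e',V_e)\le\av D(W_e',V_e)+\frac{R^2}\kappa\|\hat W'-W'\|_*\le\frac{2\iota}\kappa+o_P(1).
\]
Fix $L<\infty$. Suppose that $w_e\le L$, $|W_e'-V_e|\le\tau/2$ and $|\hat W_e'-W_e'|>\tau$. Then $D(\hat W_e',V_e)\ge\gamma_0$ for a constant $\gamma_0>0$ that depends only on $\kappa,L,\tau$. Hence
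\[
\av\ind(|\hat W_e'-W_e'|>\tau)\le P(w_e>L)+\frac{2\iota}\tau+\frac{2\iota}{\kappa\gamma_0}+o_P(1).
\]
Let $\iota\to0$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-universal}]
Let $\hat G^x$ be the estimator \eqref{eq-clipped} with a fixed $x<\infty$ in place of $\Lambda$. If $\Lambda\ge x$, passing from $x$ to $\Lambda$ increases the weights and leaves their total at most $m_0$. If $\Lambda<x$, it decreases the weights and makes their total exactly $m_0$. In both cases the sum of the absolute changes is at most $m_0|\hat G^x(\infty)-1|$. Therefore
\begin{equation}\label{eq-oracle}
\sup_t|\hat G(t)-G(t)|\le2\sup_t|\hat G^x(t)-G(t)|\qquad\text{for every }x .
\end{equation}

Take $x=L/\rho$ with $L>1$, and let $\omega_e=\hat r_e\wedge x$. Since $m_0(\hat G^x-G)=\sum_e(B_e\omega_e-O_e)Z_e$ and $\pi(p)\le p$, equations \eqref{eq-mean} and \eqref{eq-doob} give
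\[
E\sup_t\frac{m_0}m|\hat G^x(t)-G(t)|\le E\av p_e|\omega_e-r(p_e)|+2\Bigl(\frac{1+L^2/\rho}{m}\Bigr)^{1/2}.
\]
The last term tends to zero. Let $\chi(v)=2(1/v-\rho)_+\wedge L$, which is Lipschitz with constant $(L+1)^2/2$. We have $\rho\omega_e=\chi(\hat p_e/\rho)$. Also, $\rho r(p_e)=\chi(p_e/\rho)$ unless $w_e<2/L$, and $p_er(p_e)\le2$. It follows that
\[
p_e|\omega_e-r(p_e)|\le w_e\bigl|\chi(\hat p_e/\rho)-\chi(p_e/\rho)\bigr|+2\cdot\ind(w_e<2/L).
\]
For any $L'$, the expected average of the first term is at most
\[
LE[w_e\ind(w_e>L')]+L'E\av|\chi(\hat p_e/\rho)-\chi(p_e/\rho)| .
\]
By Lemma \ref{lem-pilot} with $f\equiv1$, this tends to zero as $n\to\infty$ and then $L'\to\infty$.

Finally, $P(m_0<m/4)\to0$, because $\av p_e\le\rho\av w_e\le1/2+o_P(1)$. With \eqref{eq-oracle}, we obtain $\limsup E\Delta\le16P(w_e<2/L)$, and this tends to zero as $L\to\infty$. None of these bounds involves $g$ or the scores. Lemma \ref{lem-coverage} gives the remaining claims.
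\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conditional}]
Apply Lemma \ref{lem-pilot} with $f_e=1$ and with $f_e=F_e(y)$. Since $p_e/\rho\ge w_e\wedge1>0$ almost surely, we get $E\av|\hat F_e(y)-F_e(y)|\to0$ for each $y$. The minimizer in \eqref{eq-pilot} is unique, so by symmetry $E|\hat F_{kl}(y)-F_{kl}(y)|\to0$. On $\{M_{kl}=0\}$, the law of $Y_{kl}$ given $\mathcal G$ is $F_{kl}$.

In (b), at most one label is omitted. Its conditional probability is at most $\alpha+|\hat F_{kl}(0)-F_{kl}(0)|$, which proves the claim.

In (a), dominated convergence gives $\iota_n=\int_0^1|\hat F_{kl}-F_{kl}|\to0$ in probability. Let $q(u)=\int_0^1\ind\{F_{kl}(y)<u\}\,dy$, so that $F_{kl}(q(u))=u$ for $0<u<1$. For small $\tau>0$, the set where $|\hat F_{kl}-F_{kl}|>\tau$ has measure at most $\iota_n/\tau$. Hence
\[
q(u-\tau)-\iota_n/\tau\le\hat q(u)\le q(u+\tau)+\iota_n/\tau .
\]
The function $F_{kl}$ is uniformly continuous, and its law does not depend on $n$. Thus $|F_{kl}(\hat q(u))-u|\le\tau+o_P(1)$. Since $\tau$ is arbitrary, the result follows.
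\end{proof}

\subsection{Proofs for Section \ref{sec-missing}: Upper Bounds on the Coverage Error}
In this subsection we condition on $\cF$, so that $W$ and $S$ are fixed and $p_e=\rho W_e\le1/2$.

\begin{lemma}[Offset Maximal Inequality]\label{lem-offset}
Let $\varepsilon_e$ be independent and centered, with $|\varepsilon_e|\le1$ and $E|\varepsilon_e|\le C\rho$. Let $\phi_e:[c,C]\to\mathbb R$ be $L$-Lipschitz with $\phi_e(W_e)=0$. Define
\[
\Phi(V,t)=\rho^{-1}\av\varepsilon_eZ_e(t)\phi_e(V_e),\qquad
\Xi=\sup_{V\in\cW,\,t}\bigl\{|\Phi(V,t)|-\|V-W\|^2\bigr\}.
\]
Then $E\Xi\lesssim\delta(\eta,J)$, with a constant that depends only on $L$ and $C$.
\end{lemma}
\begin{proof}
The vector $Z(t)$ takes at most $m+1$ values. Let $V^j$ be a point nearest to $V$ in a minimal $\eta_j$-net. Since $\|V^0-W\|^2\le2\|V-W\|^2+2\eta^2$,
\begin{align*}
\Xi\le\eta^2&+\max_{V,t}\bigl\{|\Phi(V^0,t)|-\tfrac12\|V^0-W\|^2\bigr\}\\
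&+\sum_{j=1}^J\max_{V,t}|\Phi(V^j,t)-\Phi(V^{j-1},t)|+L\eta_J\rho^{-1}\av|\varepsilon_e| .
\end{align*}
The last term has expectation at most $LC\eta_J$.

Let $\theta=\min\{1/(LC),1/(2L^2C)\}$. By \eqref{eq-mgf}, for each net point $V^0$, each $t$ and each sign,
\[
E\exp\bigl[\theta m\rho\{\pm\Phi(V^0,t)-\tfrac12\|V^0-W\|^2\}\bigr]\le1 .
\]
So the first maximum has expectation at most $\{\log2+h(\eta)\}/(\theta m\rho)$.

The $j$th maximum in the sum involves at most $\exp\{2h(\eta_j)\}$ signed coefficient vectors, each bounded by $v=3L\eta_j$. If $h(\eta_j)\le m\rho$, apply \eqref{eq-max} with $\theta=v^{-1}\{h(\eta_j)/(m\rho)\}^{1/2}$. Otherwise, bound the maximum by $v\rho^{-1}\av|\varepsilon_e|$. In both cases its expectation is $\lesssim\eta_j\{h(\eta_j)/(m\rho)\}^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-debiased}]
We apply Lemma \ref{lem-offset} to two processes:
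\begin{align*}
\Phi_1,\ \Xi_1:&\qquad\varepsilon_e=A_e-p_e/2,&&\phi_e(v)=8(v-W_e);\\
\Phi_2,\ \Xi_2:&\qquad\varepsilon_e=A_e-(1-A_e)\pi(p_e),&&\phi_e(v)=2(1/v-1/W_e).
\end{align*}
In both cases $\varepsilon_e$ is centered and $E|\varepsilon_e|\le p_e$.

\emph{Step 1: The pilot fit.} Let $y=\|\hat W-W\|$. Comparing the least squares criterion at $\hat W$ and $W$ gives $2y^2\le\Phi_1(\hat W,\infty)$. Hence $y^2\le\Xi_1$.

\emph{Step 2: The true scores nearly minimize $\mathcal J$.} For $V\in\cW$, direct substitution gives
\[
\Psi(V,t;S)=\Phi_2(\hat W,t)-\Phi_2(V,t)+\av\bigl[\{\hat r_e-r(\rho V_e)\}Z_e(t)(1-A_e)\{\pi(p_e)-\pi(\rho V_e)\}\bigr].
\]
We have $|\hat r_e-r(\rho V_e)|\le2|\hat W_e-V_e|/(\rho c^2)$ and $|\pi(p_e)-\pi(\rho V_e)|\le2\rho|W_e-V_e|$. Let $x=\|V-\hat W\|$, so that $\|V-W\|\le x+y$. By the Cauchy--Schwarz inequality,
\[
|\Psi(V,t;S)|\le2\Xi_2+y^2+(x+y)^2+4c^{-2}x(x+y)\le2\Xi_2+8c^{-2}x^2+5c^{-2}y^2 .
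\]
Therefore $\mathcal J(\hat S)\le\mathcal J(S)\le2\Xi_2+5c^{-2}y^2$.

\emph{Step 3: The bias.} From \eqref{eq-debiased},
\[
\frac{m_0}m\{\hat G(t)-G(t)\}=\av\,(B_e\hat r_e-O_e)\{Z_e(t)-\hat Z_e(t)\}.
\]
By \eqref{eq-mean}, the conditional mean of the right side given $A$ is exactly $\Psi(W,t;\hat S)-\Psi(W,t;S)$. Taking $V=W$ in the definition of $\mathcal J$, its absolute value is at most
\[
\mathcal J(\hat S)+\mathcal J(S)+16c^{-2}y^2\le4\Xi_2+26c^{-2}\Xi_1,
\]
uniformly in $t$.

\emph{Step 4: The fluctuation.} Both $S$ and $\hat S$ are fixed given $A$, and $p_e\hat r_e^2\lesssim1/\rho$. Two applications of \eqref{eq-doob} show that the supremum of the centered part has expectation $\lesssim(m\rho)^{-1/2}$. Finally, $P(m_0<m/4)\le4/m$ by Chebyshev's inequality. Combining the steps proves the theorem.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm-minimax}]
Let $\cW$ be the closure of the set of arrays generated by the class. By Lemma \ref{lem-coverage}, it suffices to bound $E\Delta$. Note that $(m\rho)^{-1/2}\asymp(nd)^{-1/2}\le1/d$.

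For $\mathcal B_K$, we list the labels and round the block values. This gives $h(1/d)\lesssim n\log K+K^2\log d$. For $2\le K\le\sqrt n$ we have $K^2\log n\le2n\log K$. Hence $\delta(1/d,0)\lesssim(\log K)/d$. The risk is also at most $1$.

The H\"older ball on $[0,1]^2$ has metric entropy $O(\eta^{-2/\beta})$ in the supremum norm \cite{KT}. Rounding the latent positions to a grid of mesh of order $\eta^{1/\beta}$ then gives $h(\eta)\lesssim n\log(2/\eta)+\eta^{-2/\beta}$ for $\eta\le1$. Put
\[
\tau=\max\{1/d,(nd)^{-\beta/2}\},\qquad\eta=\sqrt\tau,
\]
and let $J$ be the least integer with $\eta_J\le\tau$. Then $J\lesssim\log d$, $\eta_J>\tau/2$ and $\tau^{-1/\beta}\le\sqrt{nd}$. It follows that
\[
\delta(\eta,J)\lesssim\tau+\frac{\log d}d+\sqrt{\frac{\tau\log d}d}+\frac1{\sqrt{nd}}\sum_{j=1}^J\eta_j^{1-1/\beta}.
\]
The last term is $O(\tau)$ if $\beta<1$, and at most $J/d$ if $\beta=1$. Thus $\delta(\eta,J)\lesssim\tau+(\log d)/d$, as claimed.
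\end{proof}

\subsection{Proofs for Section \ref{sec-missing}: Lower Bounds}
Fix an integer $b\ge0$. Divide $[0,1]$ into $2^b$ equal intervals, and let $z(u)\in\mathbb F_2^b$ be the label of the interval containing $u$. Let $\phi(u)$ be either $\sin(2\pi2^bu)$ or its sign, taken to be $1$ at the zeros. Define
\[
\sigma(u,v)=\phi(u)\phi(v)(-1)^{\langle z(u),z(v)\rangle},\qquad\sigma_{ij}=\sigma(\xi_i,\xi_j).
\]
With the sign, $\sigma$ takes the values $\pm1$ and has $2^{b+1}$ blocks. With the sine, it is $2\pi2^b$-Lipschitz in each argument. In both cases $\phi(\xi_i)$ is centered and independent of $z(\xi_i)$, and $E\sigma_{ij}^2\ge1/4$.

For a graph $\Gamma$ on $[n]$ with $|\Gamma|$ edges, put
\[
\mu(\Gamma)=E\prod_{e\in\Gamma}\sigma_e,\qquad\Sigma(\theta)=\sum_{\Gamma\ne\emptyset}\mu(\Gamma)^2\theta^{|\Gamma|}.
\]

\begin{lemma}[Second Moment Bound]\label{lem-moment}
There is a universal $c_0>0$ such that $\Sigma(\theta)\le\frac14(0.83)^b$ whenever $b<n$ and $0\le\theta\le c_0(b+1)/n$.
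\end{lemma}
\begin{proof}
\emph{Step 1: Rank controls $\mu$.} If some vertex has degree one, then $\mu(\Gamma)=0$. Let $H$ be the adjacency matrix of $\Gamma$ over $\mathbb F_2$, and let $\rk\Gamma$ be its rank. Put $Q(x)=\sum_{\{i,j\}\in\Gamma}x_ix_j$. For independent uniform $x,y\in\mathbb F_2^n$,
\[
\{E(-1)^{Q(x)}\}^2=E(-1)^{Q(x)+Q(x+y)}=E(-1)^{Q(y)+x^\top Hy}\le P(Hy=0)=2^{-\rk\Gamma}.
\]
The $b$ coordinates of the labels are independent and $|\phi|\le1$. Hence $\mu(\Gamma)^2\le2^{-b\rk\Gamma}$.

\emph{Step 2: Counting graphs of a given rank.} Let $1\le\gamma\le n$ and $q\ge1$. Let $\mathfrak G_q$ be the set of graphs of rank $q$ with no vertex of degree one. We claim that
\begin{equation}\label{eq-count}
\sum_{\Gamma\in\mathfrak G_q}(\gamma/n)^{|\Gamma|}\le\ee^{14\gamma q}.
\end{equation}
Let $\Gamma\in\mathfrak G_q$ have $v$ non-isolated vertices, so that $|\Gamma|\ge v\ge q$. Choose a set $R$ of $q$ vertices whose rows form a basis of the row space of $H$. By symmetry, $H_{RR}$ is invertible and $H=H_{\cdot R}H_{RR}^{-1}H_{R\cdot}$. So $\Gamma$ is determined by $R$ and the edges that meet $R$. Let $j$ be the number of those edges. Every non-isolated vertex has a neighbor in $R$, so $j\ge v-q$.

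Put $j'=\max(j,v)$. Then $j'\le|\Gamma|$ and $j'-j\le q$, and therefore
\[
\binom nv\Bigl(\frac\gamma n\Bigr)^{|\Gamma|}\le\ee^v\Bigl(\frac nv\Bigr)^{j'}\Bigl(\frac\gamma n\Bigr)^{j'}\le\ee^v\gamma^q\Bigl(\frac\gamma v\Bigr)^j .
\]
Given the non-isolated vertices, there are at most $2^v$ choices of $R$ and at most $\binom{qv}j$ choices of the edges that meet it. Also, $(2\ee)^v\le2^{-v}(4\ee)^{q+j}$. The sum in \eqref{eq-count} is thus at most
\[
\sum_{v\ge1}2^{-v}(4\ee\gamma)^q\sum_{j\ge0}\binom{qv}j\Bigl(\frac{4\ee\gamma}v\Bigr)^j\le(4\ee\gamma)^q\ee^{4\ee\gamma q}\le\ee^{14\gamma q}.
\]

\emph{Step 3: Summation.} Take $\gamma=1+b/28$, $\tau=\ee^{-14}/5$ and $c_0=\tau/28$, so that $\theta\le\tau\gamma/n$. On $\mathfrak G_q$ we have $\tau^{|\Gamma|}\le\tau^q$. By Steps 1 and 2,
\[
\Sigma(\theta)\le\sum_{q\ge1}\bigl(\tau\ee^{14\gamma}2^{-b}\bigr)^q=\sum_{q\ge1}\Bigl\{\frac15\Bigl(\frac{\sqrt\ee}2\Bigr)^b\Bigr\}^q\le\frac14(0.83)^b .\qedhere
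\]
\end{proof}

Both lower bounds compare the same pair of models. Fix a law $Q$ on $\mathbb R$, a number $0<\epsilon<1$, and a function $\psi$ with $\int\psi\,dQ=1$ and $|\epsilon\psi|\le1$. The covariates are constant. Under $P_0$, $w\equiv1$ and the responses are i.i.d.\ with law $Q$. Under $P_1$, $w=1+\epsilon\sigma$, and given $\xi$ the responses are independent with densities
\[
\frac{1+\epsilon\sigma_e\psi(y)}{1+\epsilon\sigma_e}
\]
with respect to $Q$. Both models satisfy Assumption \ref{as-model}.

Given $\xi$, the likelihood ratio of the observed data on the pair $e$ is $1+\sigma_e\ell_e$. Here $\ell_e=\epsilon\psi(Y_e)$ if $M_e=1$, and $\ell_e=-\epsilon\rho/(1-\rho)$ if $M_e=0$. Under $P_0$ the $\ell_e$ are i.i.d.\ and centered, with variance
\[
\theta=\epsilon^2\rho\Bigl(\int\psi^2\,dQ+\frac\rho{1-\rho}\Bigr).
\]
The likelihood ratio of all observed data is therefore $\sum_\Gamma\mu(\Gamma)\ell_\Gamma$, where $\ell_\Gamma=\prod_{e\in\Gamma}\ell_e$. The $\ell_\Gamma$ are orthogonal under $P_0$. Hence the chi-square divergence between the two laws of the observed data equals $\Sigma(\theta)$.

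\begin{proof}[Proof of Theorem \ref{thm-impossible}]
Let $n\rho\le D$, let $Q$ be the standard normal law, and use the block version of $\sigma$. Fix an interval $I$ with $0<Q(I)<1/2$. Put $\epsilon=1-2Q(I)$ and $\epsilon\psi=1-2\cdot\ind_I$. Then $w$ is a strictly positive block graphon, and $Y_e$ has law $Q(\cdot\mid I)$ when $\sigma_e=-1$. Moreover, $\theta\le2\rho\le\theta':=2D/n$. Fix any $b$ with $c_0(b+1)\ge4D$.

Let $f=1-Q(\widehat C_{kl}\mid I)$, where the set is computed with $M_{kl}=0$ and we average over any randomization. This is a $[0,1]$-valued function of the data on the other pairs. The pair $\{k,l\}$ is missing with probability $1-\rho$ overall, and with probability at least $1-\rho$ when $\sigma_{kl}=-1$. Thus
\[
P_1(Y_{kl}\notin\widehat C_{kl}\mid M_{kl}=0)\ge E_1\Bigl[\frac{1-\sigma_{kl}}2f\Bigr]=\frac12E_0[f(L'-L'')],
\]
where
\[
L'=\sum_{\Gamma\not\ni\{k,l\}}\mu(\Gamma)\ell_\Gamma,\qquad
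L''=\sum_{\Gamma\not\ni\{k,l\}}\mu\bigl(\Gamma\cup\{\{k,l\}\}\bigr)\ell_\Gamma .
\]
By Lemma \ref{lem-moment}, $E_0(L'-1)^2\le(0.83)^b$ for large $n$. By symmetry among the pairs,
\[
E_0(L'')^2\le\binom n2^{-1}\sum_{\Gamma\ne\emptyset}|\Gamma|\,\mu(\Gamma)^2(\theta')^{|\Gamma|-1}\le\binom n2^{-1}\frac{\Sigma(2\theta')}{\theta'}=O(1/n).
\]
Validity under $P_1$ now gives $\limsup E_0f\le2\alpha+(0.83)^{b/2}$. Letting $b\to\infty$,
\[
\liminf_{n\to\infty}E_0\bigl[Q(\widehat C_{kl}\mid I)\bigm|M_{kl}=0\bigr]\ge1-2\alpha .
\]

Fix $T>0$ and $0<\iota<1$. Partition $[-T,T]$ into finitely many such intervals, on each of which the minimum of the normal density is at least $1-\iota$ times its maximum. On each one, $\Leb(\widehat C_{kl}\cap I)\ge(1-\iota)\Leb(I)\,Q(\widehat C_{kl}\mid I)$. Summing over the intervals,
\[
(1-\iota)(1-2\alpha)-o(1)\le E_0\Bigl[\frac{\Leb(\widehat C_{kl}\cap[-T,T])}{2T}\Bigm|M_{kl}=0\Bigr]\le P_0\bigl(\Leb(\widehat C_{kl})>L\mid M_{kl}=0\bigr)+\frac L{2T}.
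\]
Let $n\to\infty$, and then let $\iota\to0$ and $T\to\infty$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm-minimax}]
Let $Q$ be uniform on $[0,1]$, let $S_e=Y_e$, and put $t_0=1-\alpha$. Take
\[
\psi(y)=1+\ind(y\le t_0)-t_0,\qquad
\epsilon^2=\min\Bigl\{\frac14,\ (1-c)^2,\ (C-1)^2,\ \frac{c_0(b+1)}{3d}\Bigr\}.
\]
For $\mathcal B_K$, use the block version of $\sigma$ with $b=\lfloor\log_2K\rfloor-1$. For $\mathcal H_\beta$, use the sine version with $b=\lfloor\frac14\log_2d\rfloor$; then $\epsilon2^b\to0$, so $w\in\mathcal H_\beta$ for large $n$. In both cases $\epsilon^2$ has the order of the claimed lower bound, and $n\epsilon^2\to\infty$. Since $\theta\le3\epsilon^2\rho$, Lemma \ref{lem-moment} shows that the two laws of the observed data are within $1/4$ in total variation.

Put $\delta=\alpha(1-\alpha)\epsilon^2/24$ and $t_1=t_0+\delta$. Under $P_0$, we have $G(t_1)=t_1+O_P(1/n)$. So $G(t_1)\ge t_0+\delta/2$ with probability tending to one.

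Under $P_1$, let $x=\int_0^{t_1}(\psi-1)\,dy=(1-\alpha)(\alpha-\delta)$, which is at least $\alpha(1-\alpha)/2$. Then
\[
E_1\bigl[O_e\{Z_e(t_1)-t_1\}\mid\xi\bigr]=x\Bigl\{(1-\rho)\epsilon\sigma_e-\frac{\epsilon^2\sigma_e^2}{1+\epsilon\sigma_e}\Bigr\}.
\]
This has expectation at most $-x\epsilon^2/6\le-2\delta$. We next bound the variance of $\av O_e\{Z_e(t_1)-t_1\}$. Its conditional variance given $\xi$ is at most $1/m$. The $\sigma_e$ are uncorrelated, so the linear term contributes $O(1/m)$. The last term gives a U-statistic whose kernel is bounded by $2\epsilon^2$, so it contributes $O(\epsilon^4/n)$. The standard deviation is therefore $O(1/n+\epsilon^2/\sqrt n)=o(\delta)$. Since $m_0\le m$, it follows that $G(t_1)\le t_1-3\delta/2=t_0-\delta/2$ with probability tending to one.

The function $G$ is nondecreasing. So, for any threshold $\hat t$,
\[
P_0\bigl(|G(\hat t)-t_0|\ge\delta/2\bigr)+P_1\bigl(|G(\hat t)-t_0|\ge\delta/2\bigr)\ge P_0(\hat t\ge t_1)+P_1(\hat t<t_1)-o(1)\ge\frac34-o(1),
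\]
where the error terms do not depend on $\hat t$. Hence $\mathcal R_n\ge(3/16-o(1))\,\delta$, which completes the proof.
\end{proof}

\end{document}
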